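# Lyapunov Functions in Piecewise Linear Systems: Closed Forms in Every Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct closed-form Lyapunov functions for continuous piecewise linear systems of any dimension whose recurrent set consists of finitely many hyperbolic equilibria and cycles. The function is continuously differentiable, needs no integration along trajectories, and decreases at a quadratic rate. It can be chosen semialgebraic exactly when the exponents on each arc of each cycle are commensurate. We also prove that a saturated two-neuron network with nonnegative self-weights, whose only equilibrium is repelling, has exactly one limit cycle. The construction therefore applies globally to all such networks, with no symmetry assumption.

---

Piecewise linear systems (PLS) model saturated controllers, circuits and neural oscillators. Their equilibria can often be certified by piecewise quadratic Lyapunov functions. Limit cycles are harder, because the function must be constant on a closed curve that runs through several linear regions.

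Ma, Yuan, Li, Ao and Yuan [1] treated a two-parameter family of planar saturated networks with quarter-turn symmetry. They matched formulas across region boundaries and filled the remaining gaps by integrating along trajectories. The result is a continuous function. They left higher dimensions and more complex behaviors open.

This paper gives a construction for arbitrary dimension, arbitrary polyhedral partitions, and several cycles of any stability type (Theorem 1). It verifies the hypotheses for a six-parameter family that contains the oscillating family of [1] (Theorem 2). It then determines exactly when transcendental functions can be avoided (Theorem 3).

## I. Previous Works

Piecewise quadratic functions [2] certify equilibria. Surface Lyapunov functions [3] treat cycles, but are defined only on the switching surfaces. A recent synthesis method [4] works in higher dimensions, but concerns periodically forced contractive systems.

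Abstract existence is well understood, through the work of Meyer [5], Conley [6], and Giesl, Hafstein and Suhr [7]. The planar case with one cycle is also treated in [8]. These results give no finite formula. Peet [9] obtained polynomial Lyapunov functions for exponentially stable equilibria of smooth systems. The polynomial method of Jones and Peet [10] reaches general attractors, but only through outer approximations. Obstructions to semialgebraic functions at degenerate equilibria are studied in [11].

We borrow three ideas: periodic quadratic forms transverse to a cycle [12], smoothing of orbital derivatives [13], and polynomial approximation with a quadratic weight [9]. The new ingredients are an elementary defining map for a cycle and a correction that absorbs the jumps of the Jacobian.

For two-neuron networks with equal self-weights above the decay rate, Lin, Lin and Yang [14] found periodic solutions and proved that there are at most two in the exterior region. Theorem 2 gives exactly one in the whole plane, for a larger family. Its proof compares nested arcs, in the tradition of Levinson and Smith [15].

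## II. Lyapunov Functions in PLS

Consider

$$\dot x=f(x)=A_jx+v_j,\qquad x\in C_j. \tag{1}$$

Finitely many closed polyhedral cells $C_j$ with disjoint interiors cover $\mathbb R^n$, and $f$ is continuous, hence globally Lipschitz. We write $\phi_t$ for the flow and $\dot V=\nabla V\cdot f$.

Suppose a trajectory segment meets the cell boundaries only finitely often. By Gronwall's inequality, the flow is then differentiable at its initial point. The derivative solves $\dot\xi=A(t)\xi$, where $A(t)$ is the matrix of the current cell.

An equilibrium is *hyperbolic* if it is interior to a cell whose matrix has no eigenvalue on the imaginary axis. A cycle (periodic orbit) is *hyperbolic* if it meets the cell boundaries at finitely many points and has no Floquet multiplier of modulus one except the simple multiplier $1$. Tangencies and passages through corners are allowed.

**Definition 1.** Let $\mathcal R$ be a finite union of equilibria and cycles in an open set $\Omega$. A *Lyapunov function for $\mathcal R$* is a continuous function on $\Omega$ that is constant on each of these orbits and strictly decreasing along every other trajectory segment in $\Omega$.

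**Definition 2.** A function has *closed form* if it is a finite expression in the coordinates and real constants, built from arithmetic, $\exp$, $\log$, $\arctan$, $\sin$ and $\cos$ of bounded arguments, and case distinctions by inequalities between such expressions.

Our standing hypothesis is:

**(H)** The open set $\Omega$ is forward invariant. The set $\mathcal R=\mathcal O_1\cup\dots\cup\mathcal O_N\subset\Omega$ consists of hyperbolic equilibria and cycles. Some continuous Lyapunov function $L$ for $\mathcal R$ exists on $\Omega$.

**Theorem 1.** *Assume (H). There are closed-form $C^1$ maps $h:\mathbb R^n\to\mathbb R^m$ and $\chi_k:\mathbb R^n\to\mathbb R$, written explicitly in terms of the orbits $\mathcal O_k$, with the following properties.*

*(a) For every compact $K\subset\Omega$ there are constants $c_k$ and a symmetric polynomial matrix $M$ such that*

$$V(x)=\sum_{k=1}^N c_k\chi_k(x)+h(x)^{\mathsf T}M(x)h(x) \tag{2}$$

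*satisfies $\dot V\le-\operatorname{dist}(x,\mathcal R)^2$ on $K$ and $\nabla V=0$ on $\mathcal R$.*

*(b) Suppose also that $\Omega=\mathbb R^n$ and $x\cdot f(x)\le-1$ for $|x|\ge R$. Then there is a radially unbounded closed-form $C^1$ function $\Psi$ such that $\dot\Psi\le-\operatorname{dist}(x,\mathcal R)^2$ on all of $\mathbb R^n$ and $\nabla\Psi=0$ on $\mathcal R$.*

**Remark 1.** The construction does not require knowing $L$, only that it exists. It exists on the basin of every attracting hyperbolic cycle, by the classical converse theorem [13]. It also exists under the inequality in (b) whenever $\mathcal R$ is the chain recurrent set. Indeed, Conley's theorem [6] gives every flow on a compact metric space a continuous function that is constant on chain components and strictly decreasing off the chain recurrent set. Apply it on $\mathbb R^n\cup\{\infty\}$.

**Remark 2.** The inequality in (a) is linear in $(c_k,M)$. For each degree of $M$ it is therefore a convex feasibility problem, and it is feasible for all large degrees.

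## III. Saturated Networks as Model Systems

Let $\mathrm{Sat}(\xi)=\max(-1,\min(1,\xi))$ act on each coordinate, and consider

$$\dot x=-Dx+W\,\mathrm{Sat}(x),\qquad D=\operatorname{diag}(d_i),\quad d_i>0. \tag{3}$$

The inequality in Theorem 1(b) holds for every $W$ in every dimension, since the feedback is bounded. For two neurons we can also verify (H).

**Theorem 2.** *Let $n=2$ and $w_{11},w_{22}\ge0$. Suppose that the origin is the only equilibrium of (3) and that both eigenvalues of $W-D$ have positive real part. Then (3) has exactly one cycle $\Gamma$. It is hyperbolic and attracts every nonzero state.*

On $\mathbb R^2\cup\{\infty\}$, the cycle is thus an attractor whose basin omits only $0$ and $\infty$. Remark 1 gives the following.

**Corollary 1.** *Each of these networks has a global closed-form $C^1$ Lyapunov function satisfying $\dot\Psi\le-\operatorname{dist}(x,\Gamma\cup\{0\})^2$.*

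The hypotheses hold, in particular, when

$$w_{12}w_{21}<0,\qquad |w_{12}|>w_{11}-d_1>0,\qquad |w_{21}|>w_{22}-d_2>0. \tag{4}$$

This covers the family of [14] and the oscillating family of [1], which is

$$D=I,\qquad w_{11}=w_{22}=a>1,\qquad w_{21}=-w_{12},\qquad |w_{12}|>a-1. \tag{5}$$

Theorem 2 and the claim about (4) are proved in the Appendix.

## IV. Constructing the Lyapunov Function

We prove Theorem 1 in three steps. We first write equations for $\mathcal R$, then find a decreasing quadratic form near each orbit, and finally join these forms into one expression.

### A. Step 1: Equations for the orbits

**Clocks.** Inside one cell, an arc of a cycle has the form

$$\gamma(t)=\sum_\lambda p_\lambda(t)e^{\lambda t}, \tag{6}$$

with distinct exponents $\lambda\in\mathbb C$ and nonzero vector polynomials $p_\lambda$. The complex span of $1$ and the coordinates of $\gamma$ is closed under $d/dt$. Applying suitable polynomials in $d/dt$ shows:

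(∗) This span contains $e^{\lambda t}$ for each exponent in (6). It contains $te^{\lambda t}$ whenever $p_\lambda$ is not constant.

Hence some complex affine function $\ell$ satisfies either $\ell(\gamma(t))=e^{\lambda t}$ with $\lambda\ne0$, or $\ell(\gamma(t))=t$. Put, respectively,

$$\theta(x)=\operatorname{Re}\big(\lambda^{-1}\operatorname{Log}\ell(x)\big)\qquad\text{or}\qquad\theta(x)=\operatorname{Re}\ell(x).$$

Near $\gamma(0)$, this *clock* is analytic, has closed form, and satisfies $\theta(\gamma(t))=t$.

**Crossing a boundary.** Let $p=\gamma(0)$ be any point of a cycle. Let $\gamma_-$ and $\gamma_+$ be the analytic continuations of the arcs just before and just after $p$, with clocks $\theta_\pm$. Define

$$\rho=\gamma_-\circ\theta_-,\qquad \Delta(t)=\gamma_+(t)-\rho(\gamma_+(t)),$$

$$h_p(x)=x-\rho(x)-\Delta\big(\max(\theta_+(x),0)\big). \tag{7}$$

Continuity of $f$ gives $\dot\gamma_\pm(0)=f(p)$, so $\Delta(0)=\Delta'(0)=0$. Thus $h_p$ is $C^{1,1}$, and it is analytic off $\{\theta_+=0\}$. If $p$ is interior to a cell, then $\Delta\equiv0$.

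For small $t\le0$ we have $\theta_+(\gamma(t))\le0$ and $\rho(\gamma(t))=\gamma(t)$. For small $t>0$ we have $\theta_+(\gamma(t))=t$. In both cases $h_p(\gamma(t))=0$. Moreover,

$$Dh_p(p)=I-f(p)\nabla\theta_-(p)^{\mathsf T}$$

has kernel $\mathbb Rf(p)$. By the implicit function theorem, the zero set of $h_p$ near $p$ is exactly the cycle.

At an equilibrium $p$, put $h_p(x)=x-p$.

**One global map.** Cover $\mathcal R$ by finitely many open balls with centers $p_i\in\mathcal R$ and radii $r_i$. Take them so small that the preceding properties hold near each closed ball, and each closed ball meets only one orbit of $\mathcal R$. Set

$$\beta_i(x)=\max\big(0,\,1-|x-p_i|^2/r_i^2\big)^3,\qquad 0<\delta<\min_{\mathcal R}\sum_i\beta_i .$$

Extend $\beta_ih_{p_i}$ by zero, and define

$$h=\Big(\max\big(0,\delta-\textstyle\sum_i\beta_i\big)^2,\ \beta_1h_{p_1},\ \beta_2h_{p_2},\ \dots\Big),$$

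$$\chi_k=1-\max\Big(0,\,1-\delta^{-1}\sum_{p_i\in\mathcal O_k}\beta_i\Big)^2. \tag{8}$$

Then $\chi_k=1$ near $\mathcal O_k$, and $\chi_k=0$ near the other orbits. The map $h$ has three properties:

1. It is $C^{1,1}$, and it is $C^2$ near each point of $\mathcal R$ that is interior to a cell.
2. Its zero set is $\mathcal R$.
3. At each $q\in\mathcal R$, $\ker Dh(q)=\mathbb Rf(q)$.

Expanding at the nearest point of $\mathcal R$ gives the first estimate below. The second follows because $\dot h$ is locally Lipschitz and vanishes on $\mathcal R$. On every compact set,

$$C^{-1}\operatorname{dist}(x,\mathcal R)\le|h(x)|\le C\operatorname{dist}(x,\mathcal R),\qquad |\dot h|\le C|h|. \tag{9}$$

The remaining steps use only properties 1–3 of $h$.

### B. Step 2: A quadratic form near each orbit

**Lemma 1.** *There is a symmetric $C^1$ matrix function $M_*$ on $\mathbb R^n$ such that $Q=h^{\mathsf T}M_*h$ satisfies $\dot Q\le-c|h|^2$ on a neighborhood $U$ of $\mathcal R$, for some $c>0$.*

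*Proof.* It suffices to treat each orbit separately and then use disjoint cutoffs.

At an equilibrium $p$ with cell matrix $A$, hyperbolicity gives a symmetric $P$ with $A^{\mathsf T}P+PA\le-I$. Near $p$, the vector $x-p$ is a block of $h$ divided by a positive $\beta_i$. So $Q=(x-p)^{\mathsf T}P(x-p)$ has the required form.

Now let $\Gamma$ be a cycle with periodic solution $\gamma$. Let $S$ be the finite set of times, modulo the period, at which $\gamma$ lies on a cell boundary.

*Transverse coordinates.* The bundle $\mathbb R^n/\mathbb Rf$ over $\Gamma$ is orientable, hence trivial. By property 3 and uniform approximation, there is a polynomial $(n-1)\times m$ matrix $T(x)$ such that $z=Th$ has derivative

$$Z(t)=Dz(\gamma(t))$$

of rank $n-1$ for all $t$. Near $\Gamma$, the quantities $|z|$ and $|h|$ are comparable, and $|\dot z|\le\Lambda|z|$ for some $\Lambda$.

For $t\notin S$, the derivative of the function $\dot z$ at $\gamma(t)$ is $\dot Z+ZA$. It annihilates $f(\gamma(t))$, because $\dot z$ vanishes on $\Gamma$. Hence $\dot Z+ZA=BZ$ for a unique matrix $B(t)$, continuous off $S$. The function $\dot z-B(t)z$ vanishes on $\Gamma$, is $C^1$ near $\gamma(t)$, and has zero derivative at $\gamma(t)$. Therefore

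$$\dot z(x)=B(t)z(x)+o(|z(x)|)\qquad(x\to\gamma(t),\ t\notin S). \tag{10}$$

In particular, $\|B\|\le\Lambda$.

The map $Z$ sends solutions of $\dot\xi=A(t)\xi$ onto solutions of $\dot\eta=B(t)\eta$. The latter equation thus has the nontrivial multipliers of $\Gamma$, and so has an exponential dichotomy. Let $\Phi$ be its transition matrix and $\pi_s(t),\pi_u(t)$ its projections. Define the periodic symmetric matrix $P_0$ by

$$\eta^{\mathsf T}P_0(t)\eta=6\int_t^\infty|\Phi(\tau,t)\pi_s\eta|^2\,d\tau-6\int_{-\infty}^t|\Phi(\tau,t)\pi_u\eta|^2\,d\tau .$$

It is Lipschitz, and it is $C^1$ off $S$. There it satisfies

$$\dot P_0+B^{\mathsf T}P_0+P_0B=-6(\pi_s^{\mathsf T}\pi_s+\pi_u^{\mathsf T}\pi_u)\le-3I .$$

*The boundary correction.* Expansion (10) need not hold at times in $S$, so we arrange extra decrease there. Put

$$m_0=\sup\|P_0\|,\quad m_1=\operatorname{ess\,sup}\|\dot P_0\|,\quad H=m_1+2\Lambda(m_0+1)+1,\quad \varepsilon=\frac1{1+2\Lambda}.$$

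For a sufficiently small open neighborhood $S'$ of $S$, there is a periodic scalar $C^1$ function $u$ with

$$\dot u=-H\ \text{ on }S',\qquad \dot u\le\varepsilon\ \text{ and }\ |u|\le\varepsilon\ \text{ everywhere}.$$

Indeed, the total drop on $S'$ is as small as we wish, and can be recovered slowly during the rest of the period.

Mollify $P_0$ to obtain $P_1$ with the same bounds $m_0,m_1$ and with $\dot P_1+B^{\mathsf T}P_1+P_1B\le-2I$ off $S'$. Then $P=P_1+uI$ satisfies

$$\dot P+B^{\mathsf T}P+PB\le-I\ \text{ off }S',\qquad \dot P+2\Lambda\|P\|I\le-I\ \text{ on }S'. \tag{11}$$

Since $\Gamma$ is a compact $C^1$ submanifold, there is a symmetric $C^1$ matrix function $\tilde P$ with $\tilde P(\gamma(t))=P(t)$. Put $Q=z^{\mathsf T}\tilde Pz=h^{\mathsf T}T^{\mathsf T}\tilde PTh$. Then

$$\dot Q=z^{\mathsf T}\dot{\tilde P}z+2z^{\mathsf T}\tilde P\dot z,$$

where $\dot{\tilde P}$ is continuous and equals $\dot P(t)$ at $\gamma(t)$. For $t\notin S'$, use (10) and the first inequality in (11). For $t\in S'$, use $|\dot z|\le\Lambda|z|$ and the second. In either case $\dot Q\le-\frac12|z|^2$ near $\gamma(t)$. Compactness of $\Gamma$ finishes the proof. ∎

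### C. Step 3: One global expression

**Flattening.** Enlarge $K$ so that it is a neighborhood of $\mathcal R$, and take $U$ open. By compactness, $L-L\circ\phi_1\ge2\nu$ on $K\setminus U$ for some $\nu>0$.

Choose a continuous nondecreasing $\sigma:\mathbb R\to\mathbb R$ that is constant near each value $L(\mathcal O_k)$ and satisfies $|\sigma(y)-y|\le\nu/2$. Put

$$L_1=\sigma\circ L,\qquad F=L_1\circ\phi_1-L_1 .$$

Then $L_1$ is constant near each $\mathcal O_k$. Also $F\le0$ on $\Omega$, and $F\le-\nu$ on $K\setminus U$. For a large constant $\mu$ and some $c'>0$, Lemma 1 gives

$$\dot Q+\mu F\le-c'|h|^2\quad\text{on }K. \tag{12}$$

**Smoothing.** Let $L_2$ be a mollification of $L_1$, and put $G_1=\int_0^1L_2\circ\phi_t\,dt$. Near $K$, this function is Lipschitz, and almost everywhere

$$\nabla G_1\cdot f=L_2\circ\phi_1-L_2 .$$

The right side is uniformly close to $F$. Now mollify $G_1$ at scale $\tau$ to obtain $G$. Since $f$ and $G_1$ are Lipschitz, $\dot G$ differs by $O(\tau)$ from the mollification of $\nabla G_1\cdot f$.

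Thus $\dot G$ can be made arbitrarily close to $F$ on $K$. For all sufficiently fine mollifications, $G$ is locally constant on one fixed open neighborhood $U_0\subset U$ of $\mathcal R$. Extend $G$ smoothly to $\mathbb R^n$ and set $V_0=Q+\mu G$.

On $U_0$ we have $\dot V_0=\dot Q$. On $K\setminus U_0$, the quantity $|h|$ is bounded below, so (12) survives the approximation. Hence $\dot V_0\le-c''|h|^2$ on $K$ for some $c''>0$.

**Polynomial coefficients.** Put $c_k=\mu G(\mathcal O_k)$. The function $\mu G-\sum c_k\chi_k$ vanishes near $\mathcal R$, so it equals $\omega|h|^2$ for a $C^1$ function $\omega$. Therefore

$$V_0=\sum_kc_k\chi_k+h^{\mathsf T}M_0h,\qquad M_0=M_*+\omega I .$$

Approximate $M_0$ in the $C^1$ norm on $K$ by a symmetric polynomial matrix $M$. With $E=M-M_0$, (9) shows that the orbital derivative changes by

$$h^{\mathsf T}\dot Eh+2h^{\mathsf T}E\dot h\le C'\|E\|_{C^1}|h|^2 .$$

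For a close enough approximation, $\dot V\le-\frac12c''|h|^2$. By (9), multiplying $V$ by a constant proves (a). Note that $L$ and the integrals have disappeared from the final expression (2).

**Behavior at infinity.** In case (b), $\mathcal R$ lies in the ball of radius $R$. Apply (a) with $K=\{|x|\le3R\}$. Let $\zeta$ be a $C^1$ piecewise polynomial in $|x|^2$ that equals $1$ for $|x|\le2R$ and $0$ for $|x|\ge3R$. Put

$$\Psi=\zeta V+\mu'\max(0,|x|^2-R^2)^2 .$$

For $|x|\le2R$ we have $\dot\Psi\le\dot V$. For $|x|\ge2R$, the first term has bounded orbital derivative, and the second has orbital derivative at most $-3\mu'|x|^2$. A large $\mu'$ proves (b). ∎

## V. Limits of the Construction

### A. When algebraic formulas suffice

A function is *semialgebraic* if its graph is described by finitely many polynomial equations and inequalities. This includes all piecewise quadratic, polynomial and rational functions on finite polyhedral partitions.

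Call an arc (6) *commensurate* if either it is polynomial in $t$, or all $p_\lambda$ are constant and all exponents are rational multiples of one complex number.

**Theorem 3.** *Under (H), the following are equivalent.*

1. *Some neighborhood of $\mathcal R$ carries a continuous semialgebraic Lyapunov function.*
2. *Every arc of every cycle in $\mathcal R$ is commensurate.*
3. *The conclusions of Theorem 1 hold with "semialgebraic" in place of "closed-form".*

Suppose that every cell matrix has simple nonzero eigenvalues, no two with a rational ratio. Then commensurate arcs are straight segments. A cycle is a regular $C^1$ curve and cannot be a polygon. So a single cycle then rules out all semialgebraic Lyapunov functions.

For the family of [1], the answer is arithmetic.

**Corollary 2.** *The network (5) has a semialgebraic Lyapunov function for $\Gamma\cup\{0\}$ if and only if $a$ is rational and $\Gamma$ avoids the open square $(-1,1)^2$. For $a\ge2$, it has one if and only if $a$ is rational.*

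### B. Chaotic recurrence

Closed-form functions and their derivatives are definable in the o-minimal structure $\mathbb R_{\mathrm{an},\exp}$ [16]. Definable sets are locally connected. Hence $\{\dot V=0\}$ is locally connected for every closed-form $C^1$ function $V$.

Suppose a recurrent set is somewhere locally a Cantor set times an interval, as for an isolated suspended horseshoe. Then no closed-form $C^1$ function has an orbital derivative that vanishes exactly on that set. So Theorem 1 cannot extend to this kind of chaos.

## VI. Conclusion

For continuous PLS with finitely many hyperbolic recurrent orbits, the existence of any continuous Lyapunov function implies the existence of one in closed form. This holds on compact sets in every dimension, and globally under the dissipativity condition of Theorem 1(b). For the two-neuron networks of Theorem 2, no dynamical hypothesis remains to be checked.

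The constants in $h$ come from the cycles themselves and generally solve transcendental equations, as in [1]. We give no bound on the degree of $M$. Discontinuous fields, nonhyperbolic cycles and invariant tori are not covered.

## Appendix: Proofs

### Proof of Theorem 2

Write $s=\mathrm{Sat}$, $\alpha_i=w_{ii}-d_i$ and $g_i(\xi)=d_i\xi-w_{ii}s(\xi)$.

**1. Normal form.** The matrix $W-D$ has positive trace and determinant. If $w_{12}w_{21}\ge0$, then both $\alpha_i$ are positive. After reflecting $x_2$ if necessary, we have $w_{12},w_{21}\ge0$, and $x_i=(w_{i1}+w_{i2})/d_i$ is a second equilibrium. So $w_{12}w_{21}<0$. After a reflection if necessary, the system is

$$\dot x_1=-g_1(x_1)-b_1s(x_2),\qquad \dot x_2=-g_2(x_2)+b_2s(x_1),$$

with $b_i>0$, $\alpha_1+\alpha_2>0$ and $\alpha_1\alpha_2+b_1b_2>0$. The rotation $(x_1,x_2)\mapsto(x_2,-x_1)$ preserves this form and exchanges the indices.

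We also have $\alpha_i<b_i$. For if $\alpha_1\ge b_1$, solve $g_2(x_2)=b_2$ and put $x_1=(w_{11}-b_1s(x_2))/d_1\ge1$. This gives a second equilibrium.

Conversely, suppose $0<\alpha_i<b_i$, which is condition (4). An equilibrium with $x_1\ge1$ would have $g_2(x_2)=b_2$, hence $x_2>1$, hence $g_1(x_1)=-b_1$. This is impossible, since $g_1\ge-\alpha_1$ on $[1,\infty)$. The other saturated cases are symmetric, so (4) implies the hypotheses.

Let $R_i$ be the unique positive solution of $g_i(R_i)=b_i$. Then $|g_i|<b_i$ on $(-R_i,R_i)$. Compare with the scalar equations $\dot\xi=\pm b_i-g_i(\xi)$, and note that no coordinate is constant on a cycle. It follows that the box

$$\mathcal B=\{|x_1|<R_1,\ |x_2|<R_2\}$$

is forward invariant and contains every cycle. In $\mathcal B$,

$$\pm\dot x_2=b_2\mp g_2(x_2)>0\ \text{ if }\pm x_1\ge1,\qquad -\dot x_1=b_1+g_1(x_1)>0\ \text{ if }x_2\ge1. \tag{13}$$

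**2. The innermost cycle.** By the Poincaré–Bendixson theorem, every nonzero trajectory converges to a cycle, and every cycle surrounds the origin. Let $\Gamma$ be the limit of a trajectory that emanates from the origin. It is the innermost cycle, so $\Gamma=-\Gamma$.

The divergence has integral zero over the interior of $\Gamma$, and it is positive in the square $(-1,1)^2$. So, after relabeling, $\Gamma$ meets $\{x_1>1\}$.

If $\alpha_2>d_1$, the divergence is positive throughout $|x_2|<1$, so $\Gamma$ also meets $\{x_2>1\}$. If in addition $\alpha_1<0$, exchange the indices. We may thus assume that $\Gamma$ meets $\{x_1>1\}$ and that one of the following holds:

- **(A)** $\alpha_2\le d_1$.
- **(B)** $\alpha_1,\alpha_2\ge0$, and $\Gamma$ meets $\{x_2>1\}$.

**3. The half-return map.** Since $R_1>1$, we have $\kappa=\alpha_1/b_1\in(-1,1)$. Put

$$\Sigma=\{(r,\kappa s(r)):0<r<R_1\},\qquad \mathcal H=\{x\in\mathcal B:x_2>\kappa s(x_1)\}.$$

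The curve $\Sigma$ lies in $\mathcal B$. This is clear if $R_2\ge1$. Otherwise $\alpha_2<0<\alpha_1$ and $R_2=b_2/|\alpha_2|$, and the determinant inequality gives $\kappa<R_2$.

On $\Sigma$ we have $\dot x_2=(b_2+\alpha_2\kappa)s(r)>0$, and $\dot x_1=0$ on the part $r\le1$. So trajectories enter $\mathcal H$ through $\Sigma$ and leave it through $-\Sigma$. They must leave, because they converge to cycles around the origin.

Let the arc starting at parameter $r$ end at $x_1=-\Pi(r)$. The map $\Pi$ is continuous and increasing, and its fixed points correspond to the cycles. The cycle $\Gamma$ gives the smallest fixed point $r^*$, and $\Pi(r)>r$ for $r<r^*$.

In $\mathcal H$ we have

$$\dot x_1=\alpha_1x_1-b_1s(x_2)<0\ \text{ if }|x_1|\le1,\qquad \dot x_1<-d_1(x_1+1)\ \text{ if }x_1\le-1 .$$

So an arc with $r\le1$ never enters $\{x_1>1\}$, and an arc that enters $\{x_1<-1\}$ ends there. Hence $r^*>1$. The open interval

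$$J=\{r\in(1,R_1):\Pi(r)>1\}$$

therefore contains $[r^*,R_1)$.

**4. Monotonicity of the passage times.** For $r\in J$, let $\ell_i$ and $k_i$ be the times that the arc spends in $|x_i|<1$ and in $|x_i|>1$.

The arc crosses the strip $|x_1|\le1$ once, as a graph $x_2=X(x_1)$. Distinct arcs are disjoint, so $X$ increases with $r$. Using (13),

$$\ell_1=\int_{-1}^1\frac{d\xi}{b_1s(X(\xi))-\alpha_1\xi},\qquad k_1=\int_\kappa^{X(1)}\frac{d\xi}{b_2-g_2(\xi)}+\int_{-\kappa}^{X(-1)}\frac{d\xi}{b_2+g_2(\xi)} .$$

Thus $\ell_1$ is nonincreasing in $r$, and $k_1$ is increasing.

In $\mathcal H$ we have $x_2>-1$. If $R_2\le1$, then $k_2=0$. Otherwise $\kappa'=\alpha_2/b_2\in(-1,1)$, and on the line $x_2=1$ the sign of $\dot x_2$ is that of $x_1+\kappa'$. This sign changes once along the arc. So the arc enters $\{x_2>1\}$ exactly when $X(-\kappa')>1$, and then only once.

By (13), this excursion is a graph over an interval $(q_-,q_+)$ of values of $x_1$. The interval grows with $r$, again because arcs are disjoint. Hence

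$$k_2=\int_{q_-}^{q_+}\frac{d\xi}{b_1+g_1(\xi)}$$

is nondecreasing.

In case (B), restrict $J$ to the arcs that enter $\{x_2>1\}$. It remains an open interval containing $[r^*,R_1)$. The curve $x_1=-\kappa's(x_2)$ meets $\mathcal H$ in the analogue of $\Sigma$ for the second neuron, which trajectories cross only from right to left. The arc therefore crosses it exactly once, during its excursion.

Consequently $\dot x_2=\alpha_2x_2+b_2s(x_1)$ is positive before the excursion and negative after it. Write these two pieces as $x_1=Y_+(x_2)$ and $x_1=-Y_-(x_2)$. Since $Y_+(\kappa)=r$ and $Y_-(-\kappa)=\Pi(r)$, both functions increase with $r$. Therefore

$$\ell_2=\int_\kappa^1\frac{d\xi}{b_2s(Y_+(\xi))+\alpha_2\xi}+\int_{-\kappa}^1\frac{d\xi}{b_2s(Y_-(\xi))-\alpha_2\xi}$$

is nonincreasing.

**5. Concavity.** Each arc with $r\in J$ meets the switching lines finitely often. Its ends lie on horizontal segments on which $|\dot x_2|$ has the same constant value. Liouville's formula and the identity $\ell_1+k_1=\ell_2+k_2$ give

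$$\begin{aligned}\log\Pi'(r)&=\alpha_1\ell_1-d_1k_1+\alpha_2\ell_2-d_2k_2\\&=(\alpha_1+\alpha_2)\ell_1+(\alpha_2-d_1)k_1-w_{22}k_2 .\end{aligned}$$

In case (B), every term in the first line is nonincreasing. In case (A), every term in the second line is nonincreasing. Thus $\Pi$ is concave on $J$.

Take $r\in J$ with $r<r^*$. Then

$$\Pi'(r^*)\le\frac{r^*-\Pi(r)}{r^*-r}<1 .$$

Concavity now excludes any fixed point above $r^*$. So $\Gamma$ is the only cycle, and its nontrivial multiplier is $\Pi'(r^*)^2<1$. By part 2, it attracts every nonzero state. ∎

### Proof of Theorem 3

We use standard dimension theory [17, §2.8]. A semialgebraic set has the dimension of its Zariski closure, and the frontier of a nonempty semialgebraic set has smaller dimension than the set.

Let $Y$ be the real Zariski closure of an arc (6). Its dimension is the transcendence degree of the field generated by the coordinates of $\gamma$. By (∗), this field is generated over $\mathbb C$ by the functions $e^{\lambda t}$, together with $t$ if some $p_\lambda$ is nonconstant.

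The functions $t^je^{\mu t}$ are linearly independent. So $\dim Y$ is the rank of the exponents over $\mathbb Q$, plus one if $t$ occurs. Thus $\dim Y=1$ exactly when the arc is commensurate.

*1 implies 2.* Let $\Psi$ be the given function. Take an open arc in the interior of a cell $C$, and let $c$ be the value of $\Psi$ on it.

If a polynomial vanishes on the arc, so do all its Lie derivatives along the affine field of $C$. By analyticity, $Y$ is invariant under that affine flow.

The semialgebraic set

$$Y_c=\{x\in Y\cap\operatorname{int}C:\Psi(x)=c\}$$

contains the arc, so $\dim Y_c=\dim Y$. Its points that are not interior relative to $Y$ lie in the frontier of $Y\setminus Y_c$. Hence its relative interior $O$ also has dimension $\dim Y$.

A trajectory starting in $O$ stays in $O$ for a short time, and $\Psi$ is constant on that segment. By Definition 1, $O\subset\mathcal R$. Since $\mathcal R$ is a finite union of points and $C^1$ curves, $\dim Y=1$.

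*2 implies 3.* Each cycle is a finite union of compact arcs of algebraic curves, so it is semialgebraic. Near one of its points $p$, parametrize it as $\tilde\gamma(y)$ using the linear coordinate $y(x)=f(p)\cdot(x-p)$. This parametrization is semialgebraic and $C^{1,1}$, and it is analytic at points interior to cells. Replace (7) by

$$h_p(x)=x-\tilde\gamma(y(x)).$$

The resulting map $h$ is semialgebraic and has properties 1–3 of Step 1. Steps 2 and 3 then produce semialgebraic functions $V$ and $\Psi$.

*3 implies 1.* Restrict $V$ to a small semialgebraic neighborhood of $\mathcal R$. ∎

### Proof of Corollary 2

Use the normal form above, with $b_1=b_2=b$. By uniqueness, $\Gamma$ is invariant under a quarter turn. We examine its arcs in each type of cell.

- Arcs in the corner cells are straight, hence commensurate.
- An arc in the open square contains both exponents $a-1\pm ib$, so it is not commensurate.
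- In the four side cells the eigenvalues are $a-1$ and $-1$. Arcs there are commensurate if $a$ is rational.

The highest point of $\Gamma$ has $x_2>1$ and $\dot x_2=0$. By (13), it lies inside the upper side cell, and there $\ddot x_2=b\dot x_1\ne0$. So the arc through it is not straight, and contains both exponents $a-1$ and $-1$. This arc is commensurate only if $a$ is rational. Theorem 3 now gives the first assertion.

If $a\ge2$, the divergence is nonnegative outside the corner cells and positive in the square. Hence $\Gamma$ meets an open corner cell, and by symmetry it meets all four. Its single excursion into $\{x_2>1\}$ therefore crosses the whole strip $|x_1|\le1$, and so does its excursion into $\{x_2<-1\}$. These are its only two passages through that strip, so $\Gamma$ avoids the square. ∎
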